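\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\allowdisplaybreaks[1]

\newcommand{\R}{\mathbb R}
\newcommand{\M}{\mathcal M}
\newcommand{\eps}{\varepsilon}
\newcommand{\lm}{\underline m}
\newcommand{\um}{\overline m}
\newcommand{\dd}{\,{\rm d}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Keller--Segel model after blowup]{Radial solutions of the
parabolic-elliptic\\ Keller--Segel model after blowup}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We continue radial solutions of the parabolic-elliptic Keller--Segel model
in dimensions $d\ge3$ beyond their blowup time $T$. For all but countably
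many multiples of a given bounded integrable datum, the continuation is
unique and carries a point mass for every $t>T$. After a blowup with the
explicit self-similar profile, this mass grows like $(t-T)^{(d-2)/2}$, as
predicted by Sire and Chavanis. For singularities proportional to
$|x|^{-2}$ we find the sharp thresholds for uniqueness. In three
dimensions, uniqueness fails for some smooth compactly supported data.
\end{abstract}

\maketitle

\section{Statement of the problem}

Consider, for $d\ge3$, the Keller--Segel system
\begin{equation}\label{KS}
 u_t-\Delta u+\nabla\cdot(u\nabla\psi)=0,\qquad -\Delta\psi=u,
 \qquad t>0,\ x\in\R^d .
\end{equation}
It is invariant under the scaling
$u\mapsto\lambda^2u(\lambda^2t,\lambda x)$, which fixes the singular steady
state $u_C(x)=2(d-2)|x|^{-2}$. Many of its solutions blow up in finite
time. We ask what happens to a radial solution afterwards: is the
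continuation unique, does a point mass appear at once, and how fast does it
grow?

Throughout, $n=d-2$, $\kappa=n/2$, and $\sigma_d$ is the area of the unit
sphere. We describe a radial measure by its mass distribution function,
$$
 u(t)=\sigma_d\theta(t)\delta_0+\rho(t,|x|)\dd x,\qquad
 m(t,r)=\theta(t)+\int_0^r\rho(t,\xi)\xi^{d-1}\dd\xi .
$$
Suppose that \eqref{KS} holds for $x\ne0$ and that the point mass takes up
the flux into the origin. Then
\begin{equation}\label{m}
 m_t=m_{rr}-\frac{d-1}{r}m_r+\frac{mm_r}{r^{d-1}},\qquad t>0,\ r>0 .
\end{equation}
A \emph{datum} is a continuous nondecreasing function $m_0$ on $(0,\infty)$
with $0\le m_0\le C(1+r^n)$. A \emph{solution} is a function
$m\in C([0,\infty)\times(0,\infty))$ which is of class $C^{1,2}$ for $t>0$,
solves \eqref{m}, is nondecreasing in $r$, and satisfies
$0\le m\le C(1+r^n)$ on bounded time intervals. Nothing is prescribed at
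$r=0$, and $\theta(t)=m(t,0+)$. This is the whole space version of the
notion used in \cite{Fl}. We call a solution \emph{classical} on a time
interval if, on each compact subinterval, $\theta=0$ and $\rho$ is bounded.

Every datum has a minimal solution $\lm$ and a maximal solution $\um$, both
global in time, and every solution agrees with the classical one while the
latter exists (Corollary~\ref{cor:comp} and Proposition~\ref{extremal}).
The function $\eps u_C$ corresponds to the datum $2\eps r^n$.
Self-similar solutions have the form $t^\kappa\M(r/\sqrt t)$.

In the first theorem, $t=0$ should be thought of as the blowup time.

\begin{theorem}\label{main}
Let $d\ge3$. There are numbers
$$0<\eps_*<1\le\eps^*\le\frac d{d-1},$$
with $\eps^*=1$ if and only if $d\ge10$, and an increasing homeomorphism
$\mu\colon(\eps_*,\infty)\to(0,\infty)$ with the following properties.

The datum $2\eps r^n$ has a self-similar solution with a point mass if and
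only if $\eps>\eps_*$. There is only one such solution. Its profile
$\M_{\mu(\eps)}$ equals $\mu(\eps)$ at the origin, and its density
satisfies $\rho(t,r)\le\rho(t,0)=\kappa/t$.

Let $m_0$ be any datum for which the limit
\begin{equation}\label{eps}
 \eps=\lim_{r\to0}\frac{m_0(r)}{2r^n}\in[0,\infty]
\end{equation}
exists.
\begin{enumerate}
\item[(a)] If $\eps_*<\eps<\infty$, then
\begin{equation}\label{law}
 \lim_{(t,r)\to(0,0)}
 \frac{\um(t,r)}{t^\kappa\M_{\mu(\eps)}(r/\sqrt t)}=1,
 \qquad\text{and so}\qquad
 \lim_{t\to0}\frac{\um(t,0+)}{t^\kappa}=\mu(\eps).
\end{equation}
\item[(b)] If $\eps^*<\eps\le\infty$, then the solution is unique for all
$t\ge0$. If $\eps=\infty$, then $t^{-\kappa}\theta(t)\to\infty$ as $t\to0$.
\item[(c)] If $\eps<\eps^*$, then $\lm$ is classical on some interval
$(0,\tau]$. Thus uniqueness fails for $\eps_*<\eps<\eps^*$.
\item[(d)] If $\eps<\eps_*$, then the solution is unique on some interval
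$[0,\tau]$.
\end{enumerate}
\end{theorem}

The basic example of blowup is the explicit solution from \cite{BCKSV},
\begin{equation}\label{explicit}
 m(t,r)=\frac{4r^d}{r^2+2n(T-t)},\qquad t<T .
\end{equation}
At $t=T$ it has $\eps=2>\eps^*$. This leads to the post-collapse law which
Sire and Chavanis \cite{SC} derived formally.

\begin{corollary}\label{cor:SC}
Let a solution be classical on $[0,T)$ and suppose that
\begin{equation}\label{conv}
 \lim_{t\to T}\ \sup_{y>0}
 \big|(T-t)\rho\big(t,y\sqrt{T-t}\big)-V(y)\big|=0,
\end{equation}
where $y^{-n}\int_0^yV(\xi)\xi^{d-1}\dd\xi\to2\eps<\infty$ as $y\to\infty$.
Then $m(T,\cdot)$ satisfies \eqref{eps} with this $\eps$. In particular, if
$V$ is the profile of \eqref{explicit}, then the continuation beyond $T$ is
unique and
$$
 \theta(t)=\big(\mu(2)+o(1)\big)(t-T)^{(d-2)/2}\qquad\text{as }t\searrow T .
$$
\end{corollary}

The next result needs no information on the way in which the solution blows
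up.

\begin{theorem}\label{generic}
Let $d\ge3$ and let $u_0\in L^1(\R^d)\cap L^\infty(\R^d)$ be radial,
nonnegative and nonzero. Let $T(\lambda)\le\infty$ be the maximal existence
time of the classical solution with initial value $\lambda u_0$.
\begin{enumerate}
\item[(a)] For all $\lambda>0$ outside a countable set, the solution with
initial value $\lambda u_0$ is unique for all $t\ge0$, and $\theta(t)>0$
for every $t>T(\lambda)$.
\item[(b)] The number $\lambda_*=\sup\{\lambda:T(\lambda)=\infty\}$ belongs
to $(0,\infty)$ and is always exceptional: $T(\lambda_*)<\infty$, and yet
some solution with initial value $\lambda_*u_0$ has $\theta\equiv0$.
\end{enumerate}
\end{theorem}

In three dimensions, part (a) of Theorem~\ref{main} covers every radially
nonincreasing blowup with finite mass.

\begin{theorem}\label{three}
Let $d=3$ and let $u_0$ in Theorem \ref{generic} be nonincreasing in $|x|$.
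Whenever $T=T(\lambda)<\infty$, there is $\mu>0$ such that the maximal
solution satisfies
$$\theta(t)=(\mu+o(1))\sqrt{t-T}\qquad\text{as }t\searrow T .$$
Consequently, the solution with initial value $\lambda_*u_0$ is not unique
after its blowup time, even if $u_0\in C_c^\infty(\R^3)$.
\end{theorem}

\begin{remark}
All our statements, including those on uniqueness, concern radial
solutions. We do not decide uniqueness in Theorem~\ref{main} at the two
values $\eps_*$ and $\eps^*$. For $d\ge4$, we do not know whether a blowup
can produce $\eps\le\eps_*$.
\end{remark}

Section~\ref{sec:review} reviews earlier work and Section~\ref{sec:ideas}
explains the method. Comparison principles are proved in
Section~\ref{sec:comp}, and $\lm$ and $\um$ are constructed in
Section~\ref{sec:ex}. Self-similar profiles are classified in
Section~\ref{sec:prof}. Theorems~\ref{main}, \ref{generic} and \ref{three}
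are proved in Sections~\ref{sec:growth}, \ref{sec:generic} and
\ref{sec:three}.

\section{Review of other results on blowup and continuation}
\label{sec:review}

System \eqref{KS} models both chemotactic aggregation and self-gravitating
Brownian particles. In either case one expects the evolution to go on after
the first singularity, with a condensed core that collects the surrounding
matter. For $d=2$ the core is already present at the blowup time, and its
later dynamics is studied in \cite{Ve,DS,LSV}.

For $d\ge3$, a point mass at the blowup time can be created by a collapsing
shell \cite{HMV,CGMN}. This falls under the case $\eps=\infty$ of
Theorem~\ref{main}. Radially nonincreasing solutions behave differently.
Souplet and Winkler \cite{SW} obtained estimates of order $|x|^{-2}$ for
their final profiles, and Bai and Zhou \cite{BaZ} proved that, for finite
mass, $|x|^2u(T,x)$ has a finite limit at the origin. Hence \eqref{eps}
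holds at the blowup time of each such solution. Glogi\'c and Sch\"orkhuber
\cite{GS} proved that \eqref{explicit} is stable for $d=3$. Their theorem
gives \eqref{conv} for radial Schwartz perturbations which are small in
$H^3(\R^3)$.

Less is known for $t>T$. Using a self-similar ansatz and numerical
computations, Sire and Chavanis \cite{SC} predicted that a point mass of
order $(t-T)^{(d-2)/2}$ emerges from the singularity of \eqref{explicit}.
The rigorous work closest to ours is that of Fl\"uchter \cite{Fl}, on the
J\"ager--Luckhaus variant of \eqref{KS} in a ball. It constructs the
minimal solution, proves that $\theta$ is nondecreasing, and exhibits data
for which $\theta$ becomes positive at some time. It also shows that the
point mass then absorbs all the mass as $t\to\infty$. To our knowledge,
uniqueness, the relation between blowup and the appearance of the point
mass, and the growth law have remained open.

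Smooth self-similar solutions with initial value $\eps u_C$ were
constructed for all $\eps<1$ by Biler, Karch and Wakui \cite{BKW}; see also
\cite{Se}. Their nonexistence for larger $\eps$ follows from \cite{BiZ},
and the special role of $d=10$ in blowup criteria is known from \cite{Na}.
We therefore claim no novelty for the bounds on $\eps^*$, and include short
proofs for completeness.

For the nonlinear heat equation, the corresponding theory is that of
complete and incomplete blowup \cite{BC,GV}. Multiple continuations were
found in \cite{FM}.

\section{Comments on the theorems and ideas of their proofs}
\label{sec:ideas}

We follow the method of \cite{BKW}. There, a comparison principle for
\eqref{m} shows that approximations of the homogeneous datum converge
monotonically. The limit is self-similar, and other solutions are trapped
between rescaled copies of the approximations. We approximate also from
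above, by adding a small point mass, and obtain a second self-similar
solution. The thresholds $\eps_*$ and $\eps^*$ are the values at which the
upper and the lower limit acquire a point mass.

This requires a comparison principle with no boundary condition at $r=0$
and no bound on the density. In the variable $s=r^d/d$, equation \eqref{m}
is a Burgers equation with degenerate viscosity,
\begin{equation}\label{burgers}
 m_t=Dm_{ss}+mm_s,\qquad D=r^{2d-2},\qquad m_s=\rho .
\end{equation}
When a point mass is present, $s=0$ is an outflow boundary, and weighted
$L^1$ estimates apply. We also use the scale invariant form
\begin{equation}\label{ab}
 r^2a_t=rb_r+(a-2)b,\qquad a=r^{-n}m,\qquad b=r^2\rho=ra_r+na .
\end{equation}

Three known facts will be used repeatedly.
\begin{enumerate}
\item[(F1)] Away from $r=0$, bounded families of solutions of \eqref{m}
satisfy interior estimates of all orders. They are equicontinuous up to
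$t=0$ if their initial values are; see \cite{LSU}.
\item[(F2)] System \eqref{KS} is locally well posed in $L^1\cap L^\infty$,
with continuous dependence on the data. Nonzero nonnegative solutions are
smooth and positive for $t>0$. By the Duhamel formula, they do not blow up
while $|\nabla\psi|=r^{1-d}m$ stays bounded.
\item[(F3)] If a radial $0\le u_0\in L^1\cap L^\infty$ satisfies
$\sup_r r^{-n}m_0(r)<2$, then its classical solution is global
\cite[Theorem 2.1]{BKP}.
\end{enumerate}

\section{Comparison principle in the presence of a point mass}
\label{sec:comp}

Let $m_1,m_2$ be continuous on $[0,\tau]\times(0,\infty)$, locally
Lipschitz for $t>0$, and bounded in modulus by $C(1+r^d)$. We call
$(m_1,m_2)$ a \emph{comparison pair} if $m_1\le m_2$ at $t=0$ and if, on
the set $\{m_1>m_2\}$, they are a $C^{1,2}$ subsolution and a $C^{1,2}$
supersolution of \eqref{m}, respectively. Put
$$w=(m_1-m_2)_+,\qquad \hat m=\tfrac12(m_1+m_2).$$

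Let $z=m_1-m_2$, and let $\beta$ be smooth and convex, with $\beta(z)=0$
for $z\le\eta$ and $\beta(z)=z-2\eta$ for $z\ge3\eta$. By \eqref{burgers},
$$
 \beta(z)_t\le D\beta(z)_{ss}+\big(\hat m\beta(z)\big)_s
 +\hat m_s\big(z\beta'(z)-\beta(z)\big).
$$
The last term is locally $O(\eta)$. Letting $\eta\to0$, we get
\begin{equation}\label{kato}
 \Big[\int_0^\infty w\phi\dd s\Big]_{t_1}^{t_2}\le
 \int_{t_1}^{t_2}\!\!\int_0^\infty
 w\big(\phi_t+(D\phi)_{ss}-\hat m\phi_s\big)\dd s\dd t
\end{equation}
for smooth $\phi\ge0$ with compact support in $s\in(0,\infty)$.

We shall apply \eqref{kato} to other weights by cutting them off. Write
$[\phi]=\phi+s|\phi_s|+s^2|\phi_{ss}|$. Suppose that, near $s=0$, the
product $w[\phi]$ is bounded and $\hat mw\ge0$. An increasing cutoff at
$s\approx\eta$ then adds $O(\eta^{1-2/d})$ to the diffusion term and a
nonpositive quantity to the transport term. A cutoff at infinity gives a
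vanishing error if $w[\phi]$ is integrable there. Each weight used below in
\eqref{kato} meets these conditions.

\begin{theorem}[Comparison principle]\label{comp}
Let $(m_1,m_2)$ be a comparison pair. Suppose that, for some $r_0>0$, we
have $\hat m\ge6d\,r^n$ on the set $\{m_1>m_2,\ r<r_0\}$. Then
$m_1\le m_2$.
\end{theorem}

\begin{proof}
Take a smooth $\phi(s)>0$ equal to $s$ near zero and to $s^{-3}$ near
infinity. Near zero,
$$(D\phi)_{ss}=\frac{(3d-2)(2d-2)}{d}\,r^n\le6d\,r^n,\qquad\phi_s=1.$$
Near infinity, $|\hat m|\le Cs$. Hence
$(D\phi)_{ss}-\hat m\phi_s\le C\phi$ wherever $w>0$. Now \eqref{kato} and
the Gronwall lemma give $w=0$.
\end{proof}

\begin{corollary}\label{cor:comp}
Let $(m_1,m_2)$ be a comparison pair with $m_2\ge0$. Then $m_1\le m_2$ in
each of the following cases:
\begin{enumerate}
\item[(i)] one of the two functions has a positive lower bound;
\item[(ii)] $m_1\le m_2$ for $r<r_0$, with some $r_0>0$;
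\item[(iii)] one of the two functions is a classical solution on
$[0,\tau]$.
\end{enumerate}
The same holds on $[0,\tau]\times(0,R]$ if $m_1\le m_2$ at $r=R$. Moreover,
$\theta$ is nondecreasing for every solution.
\end{corollary}

\begin{proof}
Cases (i) and (ii) are immediate. In case (iii), let $k$ bound the density
of the classical solution. If that solution is $m_2$, apply (i) to the
supersolution $m_2+\eta e^{kt}$. If it is $m_1$, apply (ii) to the
subsolution $m_1-\eta e^{kt}$. Then let $\eta\to0$. For the local version,
replace $m_1$ by $\min\{m_1,m_2\}$ for $r>R$. Finally, compare a solution
for $t\ge t_0$ with the constant $\theta(t_0)$.
\end{proof}

From now on, $Y=\sqrt{4n(d-1)}$.

\begin{lemma}\label{L1}
Let $m_1\ge m_2$ be solutions with the same datum. Then
$I(t)=\int_0^\infty w\dd s$ is finite. If $w\le\omega t^\kappa$ for
$r\le Y\sqrt t$ and $t\le\tau$, then $I(t)\le C\omega t^{d-1}$ for
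$t\le\tau$, with $C=C(d)$.
\end{lemma}

\begin{proof}
The weight $\phi=(1+s/L)^{-3}$, $L\ge1$, satisfies
$|(D\phi)_{ss}|\le Cr^{-2}\phi$ and $\hat m|\phi_s|\le CL^{-2/d}\phi$.
Since $r^{-2}$ is integrable in $s$ near zero, \eqref{kato} and the
Gronwall lemma give $I(t)\le C't$ on bounded time intervals. Let
$L\to\infty$ in \eqref{kato}. We have $D_{ss}=\frac12Y^2r^{-2}$, so
splitting the integral at $r=Y\sqrt t$ yields
$$I(t)\le\int_0^t\frac{I(t')}{2t'}\dd t'+C\omega t^{d-1}.$$
By iteration, $I(t)\le2^{-j}C't+2C\omega t^{d-1}$ for every $j$.
\end{proof}

The next lemma extends the Gaussian moment argument of \cite{BiZ} to
possibly singular solutions without a point mass. A related integral
estimate is used in \cite{Fl}.

\begin{lemma}\label{gauss}
Let $m$ be a solution with $\theta=0$ on $[0,t_1)$. Let $G$ be the heat
kernel at time $t_1-t$ and put $F(t)=\int_{\R^d}G\rho(t,|x|)\dd x$. Then
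\begin{equation}\label{riccati}
 F'\ge\frac{d-1}{d}F^2\qquad\text{on }(0,t_1).
\end{equation}
Consequently, there is $A=A(d)$ such that $m(t,r)\le Ar^n$ whenever
$t+r^2\le t_1$.
\end{lemma}

\begin{proof}
Time integrals below are over a compact subinterval of $[0,t_1)$. Let
$\chi$ be smooth and nonincreasing, equal to $1$ on $[0,1]$ and to $0$ on
$[2,\infty)$. Test \eqref{burgers} with $\chi(r/R)-\chi(r/\eta)$ and let
$\eta\to0$. Since $\theta=0$ and $m_r\ge0$, we obtain
\begin{equation}\label{flux}
 \int m(t,R)^2\dd t\le CR^d+CR^n\int m(t,2R)\dd t=o(R^n)
 \quad\text{as }R\to0 .
\end{equation}
We have $F=\int m\Gamma\dd s$, where $\Gamma=-\sigma_dG_s$ satisfies
$\Gamma_t+(D\Gamma)_{ss}=0$ and $\Gamma=O(r^{-n})$. Test \eqref{burgers}
with $\Gamma(1-\chi(r/R))$. The terms with derivatives of $\chi$ are
bounded by $C\int(m+R^{-n}m^2)(t,2R)\dd t$, which tends to zero by
\eqref{flux}. Hence $F$ is absolutely continuous and
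$F'=-\frac12\int m^2\Gamma_s\dd s$.

Let $\mathbb E$ denote integration against $G\dd x$, and put $g=r^{-d}m$
and $X=r^2/(2(t_1-t))$. Then
$$
 F=\mathbb E[gX],\qquad F'=\tfrac12\mathbb E[g^2X(n+X)],\qquad
 \mathbb E[X]=d .
$$
The Cauchy--Schwarz and Jensen inequalities give
$F^2\le2F'\,\mathbb E[X/(n+X)]\le\frac d{d-1}F'$. Since $F$ is finite on
$[0,t_1)$, it follows that $(t_1-t)F(t)\le\frac d{d-1}$. Replace $t_1$ by
$t+r^2$ and use $F(t)\ge c\,r^{-d}m(t,r)$ to get the last assertion.
\end{proof}

\section{Existence of minimal and maximal solutions}\label{sec:ex}

\begin{proposition}\label{extremal}
Every datum $m_0$ has solutions $\lm\le\um$ with the following properties.
The function $\lm$ lies below every nonnegative $C^{1,2}$ supersolution of
growth $O(1+r^d)$ with initial value at least $m_0$. The function $\um$
lies above every solution with datum at most $m_0$.
\end{proposition}

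\begin{proof}
For $\delta>0$, let $m^{(\delta)}$ be the bounded solution of \eqref{m} on
$r>\delta$ with
$$
 m^{(\delta)}(t,\delta)=0,\qquad
 m^{(\delta)}(0,r)=\min\{1,r/\delta-1\}\min\{m_0(r),1/\delta\}.
$$
This problem is uniformly parabolic and globally solvable \cite{LSU}. The
maximum principle, applied to the solution and to its $r$-derivative, shows
that $m^{(\delta)}$ is nonnegative and nondecreasing in $r$. Extend it by
zero to $r<\delta$. By Corollary~\ref{cor:comp}(ii), $m^{(\delta)}$
increases as $\delta\searrow0$ and lies below each supersolution in the
statement.

For constants $k,c>0$, the function
\begin{equation}\label{linear}
 \frac{ks+c}{1-kt},\qquad 0\le t<1/k,
\end{equation}
solves \eqref{burgers}. It is initially above $m_0$ if
$c=C(1+k^{-\kappa})$. At a given point $(t,r)$ choose
$k=1/(2t+2r^2)$. This gives $m^{(\delta)}\le C(1+t^\kappa+r^n)$. By (F1),
$\lm=\lim m^{(\delta)}$ is a solution.

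Let $m^{[\eta]}$ be the solution so obtained for the datum $m_0+\eta$. It
is at least $\eta$, because $\theta$ is nondecreasing. By
Corollary~\ref{cor:comp}(i), it lies above every solution with a smaller
datum. As $\eta\searrow0$, it decreases to the required solution $\um$.
\end{proof}

\begin{lemma}\label{local}
Let two data satisfy $m_0\le m_0'$ on $(0,R]$ and $m_0(R)<m_0'(R)$. Then,
for some $\tau>0$, their extremal solutions satisfy $\lm\le\lm'$ and
$\um\le\um'$ on $[0,\tau]\times(0,R]$.
\end{lemma}

\begin{proof}
By continuity, $\um(t,R)<\lm'(t,R)$ on some interval $[0,\tau]$. Apply the
local version of Corollary~\ref{cor:comp} to the pairs
$(m^{(\delta)},\lm')$ and $(\um,(m')^{[\eta]})$, and pass to the limit.
\end{proof}

Denote by $\lm_\eps$ and $\um_\eps$ the extremal solutions with datum
$2\eps r^n$. The scaling $m\mapsto\lambda^{-n}m(\lambda^2t,\lambda r)$ is
an order preserving bijection of the set of solutions with this datum.
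Therefore \emph{both $\lm_\eps$ and $\um_\eps$ are self-similar}.

\section{Classification of self-similar profiles}\label{sec:prof}

A \emph{profile} is a nonzero, nonnegative, nondecreasing function $\M$ on
$(0,\infty)$ for which $t^\kappa\M(r/\sqrt t)$ satisfies \eqref{m}. In
terms of $U=y^{1-d}\M'$ and $p=y^{1-d}\M$, this means
\begin{equation}\label{U}
 U'+\Big(\frac y2+p\Big)U=\kappa p .
\end{equation}
With $a=y^{-n}\M$, and a dot for $y\frac{\rm d}{{\rm d}y}$, it reads
\begin{equation}\label{a}
 \ddot a+\Big(n-2+a+\frac{y^2}2\Big)\dot a=na(2-a).
\end{equation}

The right-hand side of \eqref{a} is at most $n$. Comparing $\dot a$ with
$Ky^{-2}$ on $[4,\infty)$, for large $K$, we get $\dot a\le Ky^{-2}$. So
$a$ is bounded, and the same comparison from below gives
\begin{equation}\label{tail}
 |\dot a|\le Cy^{-2}\qquad\text{for }y\ge4 .
\end{equation}
Here $C$ depends only on $d$ and on bounds for $a(4)$ and $\dot a(4)$. Thus
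$a$ has a limit $2\eps$ at infinity. We call $\eps$ the \emph{tail} of the
profile. It is continuous under $C^1_{\rm loc}$ convergence of profiles.
Each profile gives a solution with datum $2\eps r^n$, and $\eps>0$ because
the zero datum has only the zero solution.

Call a profile \emph{regular} if $\M(0+)=0$ and $U$ is bounded. For each
$\alpha>0$, a contraction argument for \eqref{U} gives exactly one local
regular solution with $U(0)=\alpha$, and it depends continuously on
$\alpha$. It is global, since \eqref{U} implies
$0<U\le\max\{\alpha,\kappa\}$.

\begin{lemma}\label{class}
A profile with $\M(0+)=0$ is either regular or equal to $2y^n$. A profile
with $\M(0+)=\mu>0$ satisfies
\begin{equation}\label{volterra}
\begin{split}
 \M(y)&=\mu+\int_0^yU(\xi)\xi^{d-1}\dd\xi,\\
 U(y)&=\kappa-\frac\kappa2\int_0^y\xi\exp\Big(-\int_\xi^y
 \Big(\frac\zeta2+\frac{\M(\zeta)}{\zeta^{d-1}}\Big)\dd\zeta\Big)\dd\xi .
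\end{split}
\end{equation}
\end{lemma}

\begin{proof}
As in \cite{BKW}, we use the increasing integrating factor
$f(y)=\exp(y^2/4+\int_1^yp)$. By \eqref{U},
$((U-\kappa)f)'=-\kappa yf/2$. So, for some constant $c$,
$$
 U(y)=\kappa+\frac c{f(y)}-\frac\kappa2\int_0^y\xi\frac{f(\xi)}{f(y)}\dd\xi ,
$$
and the last term is $O(y^2)$. If $\mu>0$, then $y^{d-1}/f$ is not
integrable at zero. Hence $c=0$, which is \eqref{volterra}.

Let $\M(0+)=0$ and let the profile be not regular. Then $f(0+)=0$ and
$c>0$. By Lemma~\ref{gauss}, $a\le A$. Put $\beta=cy^2\exp(\int_y^1p)$. Then
$\dot\beta=(2-a)\beta$ and $y^2U=\beta e^{-y^2/4}+O(y^2)$ as $y\to0$. Since
$\int_y^{2y}\xi U\dd\xi\le2^nA$ and $|\dot\beta|\le C\beta$, the function
$\beta$ is bounded near zero. Therefore $\dot a=\beta-na+O(y^2)$, and
$$
 H=\tfrac12(a-2)^2+\beta-2n\log\beta\qquad\text{satisfies}\qquad
 \dot H=-n(a-2)^2+O(y^2).
$$

Suppose that $\int_0^1(a-2)^2\dd y/y=\infty$. Then $H\to\infty$ as $y\to0$,
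so $\beta\to0$ and $a\to0$. It follows that $\dot\beta\ge\beta$ near zero.
Hence $\beta=O(y)$ and $a=O(y)$, so $p=a/y$ is bounded. This contradicts
$f(0+)=0$.

Thus the integral is finite. As $\dot a$ and $\ddot a$ are bounded near
zero, $h=a-2$ and $\dot h$ tend to zero. By \eqref{a},
$$\ddot h+(n+o(1))\dot h+(2n+o(1))h=0\qquad\text{as }y\to0 .$$
The limit equation is asymptotically stable, so some positive definite
quadratic form in $(h,\dot h)$ is nonincreasing for small $y$. It tends to
zero as $y\to0$, and therefore $h\equiv0$.
\end{proof}

\begin{lemma}\label{branch}
For each $\mu\ge0$, system \eqref{volterra} has exactly one nonnegative
solution $\M_\mu$. It is a profile with $U_\mu(0)=\kappa$ and
$0<U_\mu<\kappa$ on $(0,\infty)$. Its tail $\eps(\mu)$ is continuous,
strictly increasing and unbounded. For $\mu>0$, we have
$\M_{\mu'}/\M_\mu\to1$ uniformly on $(0,\infty)$ as $\mu'\to\mu$.
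\end{lemma}

\begin{proof}
The second line of \eqref{volterra} is nondecreasing in $\M\ge0$ and takes
values in $[\kappa e^{-y^2/4},\kappa)$. Monotone iteration from
$\M\equiv\mu$ gives a solution, and $U_\mu$ is nondecreasing in $\mu$. For
$\mu=0$, any solution is the regular profile with $U(0)=\kappa$.

Let $\mu>0$ and let two solutions differ by at most $\omega$ on $(0,y]$.
The corresponding integrals $J_1,J_2$ of $\M\zeta^{1-d}$ over $(\xi,y)$
satisfy $|J_1-J_2|\le\frac\omega\mu\min\{J_1,J_2\}$. So
$|e^{-J_1}-e^{-J_2}|\le\omega/\mu$, and the densities at $y$ differ by at
most $\kappa y^2\omega/\mu$. Uniqueness follows from the Gronwall lemma.

Compactness and uniqueness show that $\M_\mu$ is continuous in $\mu\ge0$,
uniformly on bounded sets and in $C^1_{\rm loc}(0,\infty)$. With
\eqref{tail}, this gives the continuity of $\eps(\mu)$ and the last
assertion. If $\mu'>\mu$, then $\M_{\mu'}-\M_\mu\ge\mu'-\mu$. This
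difference is not integrable, so $\eps(\mu')>\eps(\mu)$ by Lemma~\ref{L1}.
Finally, $\eps(\mu)\le\eps$ implies $\mu\le\um_\eps(1,1)$, so $\eps(\mu)$
is unbounded.
\end{proof}

We can now define the quantities in Theorem~\ref{main}:
$$
 \eps_*=\eps(0),\qquad
 \eps^*=\sup\{\text{tails of regular profiles}\},
$$
and $\mu(\cdot)$ is the inverse of $\eps(\cdot)$.

\begin{lemma}\label{thresholds}
We have
\begin{equation}\label{bounds}
 \frac1{\eps_*}\ge\frac2{d-2}+\frac{d-1}d>1,\qquad
 1\le\eps^*\le\frac d{d-1},
\end{equation}
and $\eps^*=1$ if and only if $d\ge10$.
\end{lemma}

\begin{proof}
Apply \eqref{riccati} with $t_1=1$ to a regular profile with tail $\eps$.
Here $F(0)=\eps$ and $F(1-)=U(0)$, so
$1/\eps\ge1/U(0)+(d-1)/d$. This gives the upper bounds on $\eps_*$ and
$\eps^*$. For $\eps<1$, the function $2\eps r^n$ is a supersolution. So
$\lm_\eps$ has no point mass, and its profile is regular by
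Lemma~\ref{class}. Hence $\eps^*\ge1$.

For a regular profile, $a\to0$ and $\dot a/a\to2$ as $y\to0$. Let $d\ge10$.
The function $P=2a(2-a)-\dot a$ is positive near $y=0$. At a zero of $P$
with $a<2$, we would have
$$\dot P=\dot a\,\Big(\frac n2+2-3a+\frac{y^2}2\Big)>0 .$$
So $\dot a<2a(2-a)$, the function $a$ never reaches $2$, and $\eps^*=1$.

Let $d\le9$. Denote by $S$ the set of $\alpha=U(0)$ for which $h=a-2$ has a
zero. Zeros are simple, so $S$ is open. By \eqref{tail}, $S$ contains no
small $\alpha$. As $\alpha\to\infty$, the functions $a(y/\sqrt\alpha)$
converge to the regular solution of \eqref{a} without the term
$y^2\dot a/2$. If this limit stayed below $2$, it would increase to $2$.
That is impossible, because $\ddot h+n\dot h+2nh=0$ is oscillatory for
$n<8$. So $S\ne\emptyset$, and the first zero $y_1$ of $h$ tends to
infinity as $\alpha\to\inf S$ within $S$.

To the right of $y_1$, the quotient $q=\dot h/h$ starts from $+\infty$ and
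solves
$$\dot q=-q^2-\Big(n-2+a+\frac{y^2}2\Big)q-na,\qquad 0<a\le A .$$
Put $K=2nA+2$. Where $q=-Ky^{-2}$, we have $\dot q\ge1-Cy^{-2}$. If $y_1$
is large, $q$ therefore stays above $-Ky^{-2}$. Then $h$ has a positive
limit, and $\eps^*>1$.
\end{proof}

\begin{proposition}\label{homog}
For $\eps\ge\eps_*$, the profile of $\um_\eps$ is $\M_{\mu(\eps)}$. For
$0<\eps<\eps^*$, the profile of $\lm_\eps$ is regular. For $\eps>\eps^*$,
we have $\lm_\eps=\um_\eps$.
\end{proposition}

\begin{proof}
For $\eps>\eps_*$, the profile of $\um_\eps$ lies above $\M_{\mu(\eps)}$
and so has a point mass. By Lemmas~\ref{class} and \ref{branch}, the two
coincide. The case $\eps=\eps_*$ follows by letting $\eps\searrow\eps_*$.
For $\eps<\eps^*$, the profile of $\lm_\eps$ lies below a regular profile,
so it is regular by Lemma~\ref{class}. For $\eps>\eps^*\ge1$, it is neither
regular nor $2y^n$, so it is $\M_{\mu(\eps)}$.
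\end{proof}

\section{Growth of the point mass}\label{sec:growth}

\begin{proof}[Proof of Theorem \ref{main}]
The assertions on the thresholds and on self-similar solutions were proved
in Section~\ref{sec:prof}. By Lemma~\ref{local}, for $\eps'<\eps<\eps''$
there are $\tau,R>0$ such that
\begin{equation}\label{sandwich}
 \lm_{\eps'}\le\lm\le\lm_{\eps''},\qquad
 \um_{\eps'}\le\um\le\um_{\eps''}\qquad\text{on }[0,\tau]\times(0,R].
\end{equation}
If $\eps=0$ or $\eps=\infty$, only one side is used. Part (a) follows from
\eqref{sandwich}, Proposition~\ref{homog} and the last assertion of
Lemma~\ref{branch}.

For (c), take $\eps''<\eps^*$. Then $\lm\le Cr^d/t$ on
$(0,\tau]\times(0,R]$. View \eqref{m} as a linear equation and apply the
interior gradient estimate on cylinders of size $r$, for $r^2\le t/2$. This
gives $\rho\le C/t$ near the origin. Elsewhere $\rho$ is bounded by (F1),
locally uniformly in $t>0$.

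In the rest of the proof, $w=\um-\lm$ and $\hat m=(\um+\lm)/2$.

\emph{Part (b) for $\eps<\infty$.} Write $\mu=\mu(\eps)$, $\M=\M_\mu$,
$U=U_\mu$ and $y=r/\sqrt t$. By \eqref{sandwich} and
Proposition~\ref{homog}, both $\lm$ and $\um$ satisfy \eqref{law}.
Lemma~\ref{L1} gives $I(t)=o(t^{d-1})$. For $0<\gamma\le\mu/2$, define
$$
 \Phi(y)=y^{2-2d}\exp\Big(\frac{y^2}4
 +\int_1^y\frac{\M(\xi)-\gamma}{\xi^{d-1}}\dd\xi\Big)
 \qquad\text{for }y\le Y,
$$
and $\Phi(y)=\Phi(Y)$ for $y\ge Y$. This function vanishes to infinite
order at zero. We have $\Phi'(Y-)>0$, and $\Phi'>0$ on an interval
$(0,y_0]$ independent of $\gamma$. Let $\phi=t^{1-d}\Phi(y)$. For $y<Y$,
the identity $y^{1-d}(y^{2d-2}\Phi)'=(y^d/2+\M-\gamma)\Phi$ gives
\begin{equation}\label{adjoint}
 t^d\big(\phi_t+(D\phi)_{ss}-\hat m\phi_s\big)
 =(U-\kappa)\Phi+\big(\M-\gamma-t^{-\kappa}\hat m\big)y^{1-d}\Phi' .
\end{equation}
On $[y_0,Y]$ we have $U-\kappa\le-c<0$ and $y^{1-d}|\Phi'|\le C\Phi$, with
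$c,C$ independent of $\gamma$. Fix $\gamma$ with $2C\gamma\le c$. Then fix
$\tau$ such that $|t^{-\kappa}\hat m-\M|\le\gamma$ for $t\le\tau$ and
$y\le Y$. With these choices, \eqref{adjoint} is nonpositive both on
$(0,y_0]$ and on $[y_0,Y)$.

For $y>Y$, the left-hand side of \eqref{adjoint} equals
$(\frac12Y^2y^{-2}-d+1)\Phi<0$. The corner at $y=Y$ is concave and
contributes a nonpositive measure. By \eqref{kato}, $\int w\phi\dd s$ is
nonincreasing on $(0,\tau]$. It is at most $Ct^{1-d}I(t)$, which tends to
zero as $t\to0$. So $w=0$ on $[0,\tau]$. Since $\theta(\tau)>0$,
Corollary~\ref{cor:comp}(i) gives $w=0$ for $t\ge\tau$.

\emph{Part (b) for $\eps=\infty$.} Now \eqref{sandwich} holds for every
finite $\eps'$, so $t^{-\kappa}\lm(t,0+)\to\infty$. Take $\eps'=6d$. The
function $12d\,r^n$ is a subsolution, and Theorem~\ref{comp} gives
$\lm_{\eps'}\ge12d\,r^n$. By \eqref{sandwich}, the same theorem applies to
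the pair $(\um,\lm)$ on $[0,\tau]$. For $t\ge\tau$ we conclude as before.

\emph{Part (d).} Take $\eps''=\eps_*$. On $(0,\tau]\times(0,R]$ we get
$\um\le t^\kappa\M_0(y)\le\kappa s/t$. Hence $I(t)=O(t^{d-1})$ by
Lemma~\ref{L1}. Splitting the integral at $r=\sqrt t$, we find
$\int_0^\infty w\,s^{-1}\dd s=O(t^\kappa)$.

The function $d\,y^{-d}\M_0-2ny^{-2}$ is less than $\kappa$, and it tends
to $-\infty$ at zero and to $0$ at infinity. So it is bounded above by some
$\kappa'\in(0,\kappa)$. For $\phi=t^{-\kappa'}s^{-1}$ and $r\le R$,
$$
 \phi_t+(D\phi)_{ss}-\hat m\phi_s
 =\Big(\frac{\hat m}s-\frac{2n}{r^2}-\frac{\kappa'}t\Big)\phi\le0 .
$$
The same holds for $r\ge R$ and small $t$, because $\hat m/s$ is bounded
there. Thus $\int w\phi\dd s$ is nonincreasing for small $t$ and is
$O(t^{\kappa-\kappa'})$. So it vanishes.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:SC}]
Put $m_R(t,r)=R^{-n}m(T+R^2t,Rr)$. By \eqref{conv}, there is $c>0$ such
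that $m_R(-1,r)\le s/2+c$ for all small $R$. Comparison with \eqref{linear}
gives $m_R\le s+2c$ for $-1\le t\le0$. By (F1), the functions
$m_R(\cdot,1)$ are equicontinuous on $[-\frac12,0]$. For $t<0$ they
converge, as $R\to0$, to $y^{-n}\int_0^yV\xi^{d-1}\dd\xi$ with
$y=|t|^{-1/2}$. Hence $R^{-n}m(T,R)=m_R(0,1)\to2\eps$. The last assertion
is Theorem~\ref{main}(a),(b) with $\eps=2$.
\end{proof}

\section{Generic uniqueness of the continuation}\label{sec:generic}

The main step is that a strictly larger solution has a point mass before a
smaller one blows up. A result of this kind for the nonlinear heat equation
is proved, by a different method, in \cite{BCMR}.

\begin{lemma}\label{strict}
Let $m$ be a classical solution with initial density in $L^1\cap L^\infty$
and blowup time $T<\infty$. Let $\tilde m$ be a solution with
$m(0,\cdot)\le\vartheta\tilde m(0,\cdot)$ for some $\vartheta<1$. Then
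$\tilde m$ has a point mass at some time $t<T$.
\end{lemma}

\begin{proof}
The function $\vartheta\tilde m$ is a supersolution, so
$m\le\vartheta\tilde m$ on $[0,T)$.

\emph{Step 1: $\tilde m$ has a point mass at each time $t>T$.} Suppose not.
By Lemma~\ref{gauss} and scaled interior estimates,
$\tilde a=r^{-n}\tilde m\le A$ and $\tilde b=r^2\tilde\rho\le C$ on
$Q=[T/2,T)\times(0,r_1]$, for some $r_1>0$. After reducing $r_1$, there is
$c_0>0$ such that
\begin{equation}\label{lowb}
 \tilde b\ge c_0\qquad\text{at all points of $Q$ where }\tilde a\ge1 .
\end{equation}
Otherwise there are points $(t_k,r_k)$ with $r_k\to0$, $\tilde a\ge1$ and
$\tilde b\to0$. A subsequence of $r_k^{-n}\tilde m(t_k+r_k^2t,r_kr)$
converges for $t\le0$ to a solution of \eqref{m}. The limit is at most
$Ar^n$, is at least $1$ at $(0,1)$, and has zero density at that point. By
the strong maximum principle its density vanishes identically. So the limit
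is independent of $r$, hence zero, which is absurd.

Consider the linear operator
$\mathcal P=\partial_t-\partial_r^2+r^{-1}(d-1-\vartheta\tilde a)\partial_r$.
We have $\mathcal Pm\le0$. Put $W=\tilde m+\eta r^n$ with
$n\eta=(1-\vartheta)c_0$. By \eqref{lowb},
$$
 r^{2-n}\mathcal PW=(1-\vartheta)\tilde a\tilde b
 +n\eta(2-\vartheta\tilde a)\ge n\eta\qquad\text{on }Q .
$$
Since $\tilde a$ and $\tilde b$ are bounded,
$\mathcal P(r^\delta W)=r^\delta(\mathcal PW+O(\delta)r^{n-2})\ge0$ for
small $\delta>0$. A large multiple of $r^\delta W$ lies above $m$ on the
parabolic boundary of $Q$, and both vanish at $r=0$. The maximum principle
gives $m\le Cr^{n+\delta}$ on $Q$. Consequently,
$$m_t\le m_{rr}-r^{-1}(d-1-Cr^\delta)m_r .$$
The corresponding linear equation has the steady state
$\int_0^r\xi^{d-1}e^{-C\xi^\delta/\delta}\dd\xi$. A second comparison gives
$m\le C'r^d$ on $Q$. So $\nabla\psi$ is bounded up to $T$, contrary to
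(F2).

\emph{Step 2.} Fix $t_0\in(0,T)$. The density of $m(t_0,\cdot)$ is
continuous, positive and integrable. Hence
$m(t_0,\gamma r)/m(t_0,r)\to1$ uniformly in $r$ as $\gamma\searrow1$. So
$\gamma^{-n}m(t_0,\gamma r)\le\vartheta'\tilde m(t_0,r)$ for some
$\gamma>1$ and $\vartheta'<1$. The classical solution which starts from the
left-hand side at time $t_0$ blows up at time $t_0+(T-t_0)/\gamma^2<T$.
Apply Step~1 to it.
\end{proof}

\begin{lemma}\label{evap}
Let a solution with a bounded datum satisfy $m\le Ar^n$ for all $t,r$. Then
$m(T_1,r)\le\frac12r^n$ for some $T_1>0$ and all $r>0$.
\end{lemma}

\begin{proof}
We construct a backward self-similar supersolution. On $[\ell,A+1]$ put
$$B(a)=n\ell\,(\ell/a)^{1/n}e^{(a-\ell)^2},$$
with $\ell\in(0,\frac12]$ so small that $B\le\frac12$. Then $B(\ell)=n\ell$
and $B'(\ell)=-1$. Moreover, $B(a)<na$ for $a>\ell$; for $a\le1$ this
follows from $\log(a/\ell)\ge a-\ell$. Let $\Psi=A+1$ on $(0,1]$ and
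$y\Psi'=B(\Psi)-n\Psi$ for $y>1$. Then $\Psi$ decreases to $\ell$ and
$|y\Psi'|\le Cy^{-n-1}\le Cy^{-2}$.

Take $a=\Psi(y)$ with $y=r/\sqrt{k(T_1-t)}$. For $y>1$ we have $b=B(a)$,
and the right-hand side of \eqref{ab} equals
$$B\Big(a-1-\frac B{na}-2(a-\ell)(na-B)\Big).$$
This is negative for $a\le1$. It is also negative for $a\ge1$, where
$2(na-B)\ge1$. So it is at most $-c<0$. The left-hand side of \eqref{ab} is
$\frac k2y^3\Psi'\ge-Ck$. Thus $r^n\Psi$ is a supersolution in $\{y>1\}$ if
$k$ is small. It exceeds $m$ in $\{y\le1\}$, and also at $t=0$ if $T_1$ is
large. By Corollary~\ref{cor:comp}(ii), $m\le r^n\Psi$. Let $t\to T_1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{generic}]
Let $\lm^\lambda$ and $\um^\lambda$ be the extremal solutions for
$\lambda u_0$, and let $\lambda<\lambda'$. For $t<T(\lambda)$,
Corollary~\ref{cor:comp}(iii) gives $\um^\lambda\le\lm^{\lambda'}$. If
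$T(\lambda)<\infty$, then $\lm^{\lambda'}$ has a point mass before
$T(\lambda)$, by Lemma~\ref{strict}. From that time on,
Corollary~\ref{cor:comp}(i) applies. Hence $T$ is nonincreasing and
$$\um^\lambda\le\lm^{\lambda'}\qquad\text{for all }t\ge0,\ r>0 .$$

We now argue as in the proof of generic nonfattening for level set flows
\cite{Il}. For fixed $(t,r)$, the open intervals
$(\lm^\lambda(t,r),\um^\lambda(t,r))$ are pairwise disjoint, so only
countably many are nonempty. Taking all rational $(t,r)$, we see that
$\lm^\lambda=\um^\lambda$ outside a countable set. Also, the monotone
function $T$ is continuous outside a countable set. If $T$ is continuous at
$\lambda$ and $t>T(\lambda)$, then $T(\lambda'')<t$ for some
$\lambda''<\lambda$. Lemma~\ref{strict} gives $\theta(t)>0$. This proves
(a).

We have $\lambda_*>0$ by (F3) and $\lambda_*<\infty$ by Lemma~\ref{gauss}.
For $\lambda<\lambda_*$ the classical solutions are global, and so are at
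most $Ar^n$. As $\lambda\nearrow\lambda_*$, they increase to a solution
$m_*\le Ar^n$ with initial value $\lambda_*u_0$. It has $\theta\equiv0$.
Suppose that $T(\lambda_*)=\infty$, so that $m_*$ is classical. By
Lemma~\ref{evap} and (F2), for some $\lambda>\lambda_*$ the classical
solution exists up to $T_1$ and satisfies $m(T_1,r)\le r^n$. It is global
by (F3), which contradicts the definition of $\lambda_*$.
\end{proof}

\section{Nonuniqueness in three dimensions}\label{sec:three}

We use the following description of blowup from \cite{CS}, which builds on
\cite{MS,GMS,SW}.

\begin{theorem}[\cite{CS}]\label{known}
Let $3\le d\le9$, let $0\le u_0\in L^1\cap L^\infty$ be radial and
nonincreasing, and let the solution blow up at $T<\infty$. Then
$(T-t)\rho(t,y\sqrt{T-t})\to V(y)$ locally uniformly as $t\to T$. Here
$(T-t)^{-1}V(|x|/\sqrt{T-t})$ is a smooth positive solution of \eqref{KS},
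and $y^2V(y)$ has a finite limit at infinity.
\end{theorem}

Since $\rho$ is nonincreasing in $r$, so is $V$, and the convergence is
uniform. Thus Corollary~\ref{cor:SC} applies. It remains to bound $\eps$
from below.

\begin{lemma}\label{back}
Let $d=3$, let $V$ be as above, and put
$a(y)=y^{-1}\int_0^yV\xi^2\dd\xi$. Then
$\ell=\lim_{y\to\infty}a(y)>\frac34$.
\end{lemma}

\begin{proof}
With $z=y^2/2$, equation \eqref{ab} becomes
\begin{equation}\label{aback}
 \ddot a+(a-1-z)\dot a+a(a-2)=0,\qquad\dot z=2z .
\end{equation}
As $V$ is positive and nonincreasing, $-a\le\dot a\le2a$. Moreover, $a\to0$
and $\dot a/a\to2$ as $y\to0$. Suppose that $\ell\le\frac34$. We estimate,
from both sides, the slope of $a$ at its last crossing of the level $2$.

\emph{Step 1: location of the last crossing.} Let $(y_1,\infty)$ be the
largest half-line on which $a<2$. There $v=-\dot a$ is bounded and
$$\dot v=(z+1-a)v-a(2-a).$$
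If $v\le0$ at some point, then $v\to-\infty$. So $v>0$ on $(y_1,\infty)$.
Since $\dot a>0$ near zero, we have $y_1>0$ and $a(y_1)=2$. Next,
$(zv)^{\displaystyle\cdot}\ge z(zv-1)$, and the boundedness of $v$ forces
$zv\le1$. The function $Z=v\sqrt z$ therefore tends to zero at infinity. It
satisfies
$$
 \dot Z=\sqrt z\,\big((z+2-a)v-a(2-a)\big)
 \ge\sqrt{z(2-a)}\,\big(2Z-a\sqrt{2-a}\big).
$$
Since $a^2(2-a)\le\frac{32}{27}$, it follows that $Z^2\le\frac8{27}$. Put
$k=a-\frac34\le a-\ell$. Integrating the two bounds on $v$ from infinity,
we get
\begin{equation}\label{kz}
 kz\le\tfrac12,\qquad k^2z\le\tfrac8{27}
 \qquad\text{where $y\ge y_1$ and $k>0$}.
\end{equation}
At $y_1$ we have $k=\frac54$. Hence $z<\frac15$ on $(0,y_1]$.

\emph{Step 2: $|\dot a(y_1)|\ge\frac{15}{16}$.} Let $P=v-\frac34k$. At a
point of $(y_1,\infty)$ where $P\le0$, we have $k>0$ and
$$
 \dot P=\big(z+\tfrac74-a\big)v-a(2-a)\le\frac vk\big(kz-q(a)\big),
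$$
where $q(a)=\frac43a(2-a)+(a-\frac74)(a-\frac34)$. The function $q$ is
concave, with $q(\frac34)=\frac54$, $q(\frac74)=\frac7{12}$ and
$q(2)=\frac5{16}$. By \eqref{kz}, $kz\le\frac12<q$ for $k\le1$, and
$kz\le\frac8{27}<q$ for $k\ge1$. So $\dot P<0$ wherever $P\le0$. Since
$\liminf_{y\to\infty}P\ge0$, we conclude that $P\ge0$ on $[y_1,\infty)$.

\emph{Step 3: the first crossing.} The zeros of $h=a-2$ are simple. Let
$y_2<y_3\le y_1$ be the first two. Put $g=\dot a/a$ and $Q=2-g-a/2$. By
\eqref{aback},
$$\dot Q+(1+g)Q=\frac a2-zg .$$
Since $g\le2$, the quotient $a/z$ is nonincreasing. So it exceeds $10$ on
$(0,y_2]$, and the right-hand side is positive there. As $Q\to0$ and
$g\to2$ at zero, we get $Q(y_2)\ge0$. This means $\dot a(y_2)\le2$.

\emph{Step 4: damping.} Let $\Pi(h)=h^2+h^3/3$, so that
$\ddot h+(1+h-z)\dot h+\Pi'(h)=0$. On $[y_2,y_3]$ we have $h\ge0$. There we
introduce $\xi=\sqrt{2\Pi(h)}$ and a new variable $\tau$ with
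$\dot\tau={\rm d}\xi/{\rm d}h$. Then $\xi_\tau=\dot h$ and
$$
 \xi_{\tau\tau}+\varphi\xi_\tau+\xi=0,\qquad
 \varphi=\frac{1+h-z}{2+h}\sqrt{2+\tfrac23h}\ge\frac{2\sqrt2}5>\frac12 .
$$
Write $(\xi,\xi_\tau)=R(\sin\omega,\cos\omega)$, so that $\omega=0$ at
$y_2$ and $\omega=\pi$ at $y_3$. Define $N$ by $N(0)=0$ and
$N'(\omega)=\cos^2\omega/(2+\sin\omega\cos\omega)$. We have
$R_\tau=-\varphi R\cos^2\omega$ and
$\omega_\tau=1+\varphi\sin\omega\cos\omega$. Hence
$$\big(\log R+N(\omega)\big)_\tau=(1-2\varphi)N'(\omega)\le0 .$$
Pairing $\omega$ with $\pi-\omega$ gives
$N(\pi)\ge\int_0^{\pi/2}\cos^2\omega\dd\omega=\pi/4$. Therefore
$|\dot a(y_3)|\le2e^{-\pi/4}<0.92$.

On $[y_3,y_1]$, the energy $E=\frac12\dot h^2+\Pi(h)$ is nonincreasing as
long as $h\ge-\frac45$. Since $E(y_3)<0.43<\Pi(-\frac45)$, the value
$-\frac45$ is not reached. So $|\dot a(y_1)|<0.92<\frac{15}{16}$, which
contradicts Step~2.
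\end{proof}

\begin{proof}[Proof of Theorem \ref{three}]
By Theorem~\ref{known}, Corollary~\ref{cor:SC} and Lemma~\ref{back}, the
function $m(T,\cdot)$ satisfies \eqref{eps} with $\frac38<\eps<\infty$. For
$d=3$, \eqref{bounds} gives $\eps_*\le\frac38$. So Theorem~\ref{main}(a)
applies at time $T$ and gives the growth law with $\mu=\mu(\eps)>0$. For
$\lambda=\lambda_*$, Theorem~\ref{generic}(b) shows that $T<\infty$ and
provides a second solution, with $\theta\equiv0$.
\end{proof}

\end{document}
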